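\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\KSs}{\mathsf{KS}_{\mathsf{seq}}}
\newcommand{\UKS}{\mathsf{UKS}}
\newcommand{\TR}{\mathsf{TRACE}}

\begin{document}
\title{Grilliot's trick and the Krein--\v{S}mulian theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996, Humphreys and Simpson proved the \emph{Krein--\v{S}mulian theorem} for separable Banach spaces in $\ACA_0$. Its exact strength is one of the questions on Simpson's 1999 list of open problems in Reverse Mathematics. We show that the theorem is equivalent to \emph{weak K\"onig's lemma} over $\RCA_0$. The reversal resembles Grilliot's trick and Sanders' nonstandard extensionality trick: a failure of weak K\"onig's lemma creates a discontinuity, from which that lemma can then be derived. We also classify two stronger forms. The uniform version is equivalent to $(\exists^2)$. The version for sequences is equivalent to weak K\"onig's lemma plus a tracing principle, and lies strictly between $\WKL_0$ and $\ACA_0$.
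\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The theorem of Krein and \v{S}mulian (\cite{KS}) states that a convex subset of a dual Banach space is weak-$*$ closed as soon as its intersection with every closed ball is. Humphreys and Simpson formalised it for separable spaces and proved it in $\ACA_0$ (\cite{HS}; see also \cite[X.2]{SOSOA}). Simpson's list of open problems in Reverse Mathematics (RM) asks for its exact strength (\cite{problems}). As far as we know, the upper bound has not been improved since, and no reversal has been given.

\medskip

This paper solves the problem: \emph{over $\RCA_0$, the Krein--\v{S}mulian theorem is equivalent to weak K\"onig's lemma} ($\WKL$ for short). In fact, $\WKL_0$ proves that every convex set as above is the intersection of a sequence of weak-$*$ closed half-spaces, while the reversal needs only linear subspaces of Hilbert space. The definitions are in Section~\ref{background} and the proof is in Section~\ref{main}.

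\medskip

Our reversal resembles \emph{Grilliot's trick} (\cite{Grilliot,Kohlenbach}) and Sanders' \emph{nonstandard extensionality trick} (\cite{Sanders}). One lets an event that may occur arbitrarily late choose between two inputs, in such a way that any output reveals the choice. For the Krein--\v{S}mulian theorem on subspaces, no such inputs exist in ordinary mathematics. We show that they do exist if $\WKL$ fails, and that they then yield $\WKL$.

\medskip

For general convex sets there is a second discontinuity, which we study in Section~\ref{beyond}. Grilliot's trick turns it into an equivalence between the uniform version of the theorem and $(\exists^2)$. One might therefore expect the version for \emph{sequences} of sets to be equivalent to $\WKL_0$ or $\ACA_0$. We determine its strength and show that it lies strictly between the two, and hence outside the `Big Five' of RM.

\medskip

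Finally, several ingredients are borrowed. Coding a separation problem into a linear functional goes back to work on the Hahn--Banach theorem (\cite{MNS,BS}), and separation theorems for convex sets in the space itself are classified in \cite{HS2}. The sets considered there are open or come with a dense sequence, whereas we are only given information about the complement. Our upper bound combines two classical devices, namely successive approximation and the least-squares proof of the minimax theorem. The work lies in arranging these so that every step is a $\Sigma^0_1$-search.

\section{Dual spaces in Reverse Mathematics}\label{background}
In this section, we fix the formal statement of the theorem and collect some tools. We refer to \cite{SOSOA} for $\RCA_0$, $\WKL_0$, and $\ACA_0$, and to \cite{Kohlenbach} for the higher-order base theory $\RCA_0^\omega$. All scalars are real.

\subsection{The weak-$*$ topology}
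A separable Banach space $X$ is coded by a countable vector space $A$ over $\Q$ with a seminorm. Its points are the fast Cauchy sequences in $A$. For rational $r\geq0$, we write $f\in B_r$ if $f:A\to\R$ is $\Q$-linear and $|f(a)|\leq r\|a\|$ for all $a\in A$. Such $f$ extends to $X$, and $f\in X^*$ means that $f\in B_r$ for some $r$.

The ball $B_r$ carries the product topology. Thus, a closed subset of $B_r$ is coded by enumerating the basic open sets to be removed, each of which confines finitely many values $f(a)$ to rational open intervals. The following definition is that of \cite{HS} and \cite[X.2]{SOSOA}, and makes sense in $\RCA_0$.

\begin{defi}[Closed sets in $X^*$]\label{closed}~
\begin{enumerate}
\item A \emph{bounded-weak-$*$ closed} set $C$ is given by a sequence of codes for closed sets $C_n\subseteq B_n$ such that $C_m=C_n\cap B_m$ for $m<n$. We write $f\in C$ for $(\exists n)(f\in C_n)$.
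\item Such a set is \emph{weak-$*$ closed} if for every $f_0\in X^*\setminus C$ there is a finite sequence $F$ of points of $X$ such that
\begin{equation}\label{solution}
(\forall f\in C)(\exists x\in F)\big(|f(x)-f_0(x)|>1\big).
\end{equation}
\item $\KS$ is the statement that, for every separable Banach space $X$, every convex bounded-weak-$*$ closed subset of $X^*$ is weak-$*$ closed.
\end{enumerate}
\end{defi}

An \emph{instance} of $\KS$ consists of a space $X$, a convex bounded-weak-$*$ closed set $C$, a number $n$, and $f_0\in B_n\setminus C$. A \emph{solution} is any $F$ as in \eqref{solution}. We put $C_r:=C\cap B_r$ for all rational $r>0$, and note that `$f\in C_r$' is $\Pi^0_1$.

\subsection{Some tools}
First of all, $\RCA_0$ proves bounded $\Sigma^0_1$-comprehension and the least number principle for $\Sigma^0_1$- and $\Pi^0_1$-formulas. It also allows recursions in which each step searches for a number satisfying a $\Sigma^0_1$-condition, provided that a $\Sigma^0_1$-invariant guarantees success. Indeed, one carries a witness for the invariant along and uses primitive recursion. Such recursions can be performed for all values of a number parameter at once.

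\medskip

Secondly, we use compactness in the following standard form.
\begin{lem}[$\WKL_0$]\label{compact}
Let $\varphi$ be a $\Sigma^0_1$-formula that respects equality of functionals.
\begin{enumerate}
\item $(\forall f\in B_r)\varphi(f)$ is equivalent to a $\Sigma^0_1$-formula, uniformly in all parameters.
\item If $(\forall f\in B_r)(\exists n)\varphi(f,n)$, then $(\exists N)(\forall f\in B_r)(\exists n<N)\varphi(f,n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Compute integers $N_a>r\|a\|$. Expanding the reals $f(a)/N_a$ in signed binary digits turns the quantifier over $B_r$ into one over $\{-1,0,1\}^\N$. The matrix remains $\Sigma^0_1$, because membership in $B_r$ is $\Pi^0_1$. By $\WKL$, a $\Sigma^0_1$-formula holds on all of $\{-1,0,1\}^\N$ if and only if it is verified by all strings of some fixed length. This gives both items.
\end{proof}

Thirdly, we need some linear algebra.
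\begin{lem}[$\RCA_0$]\label{projection}
Let $(z_j)$ be a sequence in $\R^m$, or a sequence of length $m$ in $\ell_2$. There is a subfamily of size at most $m$ whose span $V$ contains every $z_j$ and has an orthonormal basis. In particular, the orthogonal projection onto $V$ exists.
\end{lem}
\begin{proof}
A finite family is independent if and only if its Gram determinant is positive, which is a $\Sigma^0_1$-condition. Hence there is a largest $d\leq m$ such that some $d$ of the $z_j$ are independent. Apply the Gram--Schmidt process to these. By maximality, every $z_j$ equals its projection onto their span.
\end{proof}

\section{The strength of the Krein--\v{S}mulian theorem}\label{main}
In this section, we prove the following theorem.
\begin{thm}\label{mainthm}
The following are equivalent over $\RCA_0$, where $X$ ranges over separable Banach spaces and $C$ over convex bounded-weak-$*$ closed subsets of $X^*$.
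\begin{enumerate}
\item $\WKL$.\label{i1}
\item For all $X$ and $C$, there are sequences $(x_j)$ in $X$ and $(c_j)$ in $\R$ such that $C=\{f\in X^*:(\forall j)(f(x_j)\geq c_j)\}$.\label{i2}
\item For all $X$, $C$, and $f_0\in X^*\setminus C$, there is $x\in X$ such that $f(x)\geq f_0(x)+1$ for all $f\in C$.\label{i3}
\item $\KS$.\label{i4}
\item Every bounded-weak-$*$ closed linear subspace of $\ell_2^*$ is weak-$*$ closed.\label{i5}
\end{enumerate}
\end{thm}

\subsection{Preliminaries}
Three of the implications are immediate. For $\eqref{i2}\to\eqref{i3}$, take $j$ with $f_0(x_j)<c_j$ and divide $x_j$ by $c_j-f_0(x_j)$. For $\eqref{i3}\to\eqref{i4}$, take $F=\langle 2x\rangle$. Item \eqref{i5} is a special case of item \eqref{i4}. We prove $\eqref{i5}\to\eqref{i1}$ in Section~\ref{reversal} and $\eqref{i1}\to\eqref{i2}$ in Sections~\ref{ball} and~\ref{whole}.

\medskip

The reversal resembles the treatment of binary expansion in \cite[\S3.2]{Sanders}. There, a standard sequence whose first nonzero entry has a nonstandard index gives standard reals $x_-<\frac12<x_+$ that are infinitely close. Their first binary digits differ, which is incompatible with standard extensionality. Our analogues of $x_\pm$ are two lines whose codes agree until a given event occurs. Second-order arithmetic has no functional to which extensionality could be applied, so we place infinitely many copies of this construction in a single subspace.

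\subsection{The reversal for linear subspaces}\label{reversal}
A code for a closed set can only remove points as time passes. Nonetheless, if $\WKL$ fails, a late event can turn $\{0\}$ into a line. This is the first step in the following proof.

\begin{thm}[$\RCA_0$]\label{lower}
If every bounded-weak-$*$ closed linear subspace of $\ell_2^*$ is weak-$*$ closed, then $\WKL$ holds.
\end{thm}
\begin{proof}
Assume the hypothesis and suppose that $\WKL$ fails. By \cite[IV.1.2]{SOSOA}, there are intervals $(p_j,q_j)$ that cover $[0,1]$ and have no finite subcover. We may take $p_j<q_j$ rational. Compute rationals $\sigma_t\in[0,1]$ with
\begin{equation}\label{escape}
\sigma_t\notin(p_j,q_j)\quad\text{for all } j\leq t.
\end{equation}
By \cite[IV.4.4]{SOSOA}, there are also injections $g_{+1},g_{-1}:\N\to\N$ with disjoint ranges such that no set contains the first range and avoids the second. Say that $n$ \emph{fires at $t$ with sign $s$} if $g_s(t)=n$. Each $n$ fires at most once.

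\medskip

First of all, let $L_n$ be the set of $(u,v,w)\in\R^3$ satisfying the following conditions:
\begin{enumerate}
\item[(a)] $v^2=(4^{-n}u)^2$ and $w(w-v)\leq0$;
\item[(b)] $v=s4^{-n}u$ and $w=\sigma_tv$, whenever $n$ fires at $t$ with sign $s$;
\item[(c)] $(w-p_jv)(w-q_jv)\geq0$, whenever $n$ does not fire at any $t<j$.
\end{enumerate}
These are non-strict polynomial inequalities that can be listed uniformly in $n$, so they provide a sequence of codes for closed sets. We claim that
\begin{equation}\label{lines}
L_n=\begin{cases}
\R\cdot(s,\,4^{-n},\,4^{-n}\sigma_t)&\text{if $n$ fires at $t$ with sign $s$},\\
\{0\}&\text{if $n$ never fires.}
\end{cases}
\end{equation}
In the first case, (b) defines the stated line. Its points satisfy (a) since $\sigma_t\in[0,1]$. They satisfy (c) by \eqref{escape}, as (c) is only imposed for $j\leq t$. In the second case, suppose $(u,v,w)\in L_n$ and $v\neq0$. By (a), $w/v$ lies in $[0,1]$, and hence in some $(p_j,q_j)$, contradicting (c). Thus $v=0$, and (a) gives $u=w=0$.

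\medskip

Secondly, we assemble these lines. Name the unit vectors of $\ell_2$ as $e$ and $e_{n,i}$, for $n\in\N$ and $i<3$, with coordinate functionals $e^*$ and $e_{n,i}^*$. Let $C$ consist of those $f\in\ell_2^*$ for which
\begin{equation}\label{subspace}
(\forall n)\big[(f(e_{n,0}),f(e_{n,1}),f(e_{n,2}))\in L_n\big]
\quad\text{and}\quad f(e)=\sum_{n}2^nf(e_{n,1}).
\end{equation}
For $f\in B_r$, the first conjunct implies $|2^nf(e_{n,1})|=2^{-n}|f(e_{n,0})|\leq r2^{-n}$. Given this, the second conjunct is equivalent to
\[
(\forall N)\Big[\,\big|f(e)-\textstyle\sum_{n<N}2^nf(e_{n,1})\big|\leq r2^{1-N}\Big].
\]
Hence $C\cap B_r$ has a closed code, uniformly in $r$, and $C$ is bounded-weak-$*$ closed. It is a linear subspace by \eqref{lines}, and $e^*\notin C$. For all $s=\pm1$ and $t$, it contains
\[
y_{s,t}:=2^{-n}e^*+s\,e^*_{n,0}+4^{-n}\big(e^*_{n,1}+\sigma_te^*_{n,2}\big),\quad\text{where }n=g_s(t).
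\]

Thirdly, let $F=\langle x_0,\dots,x_{m-1}\rangle$ satisfy \eqref{solution} for $f_0=e^*$, and put $Tf:=(f(x_i))_{i<m}\in\R^m$. Apply Lemma~\ref{projection} to the vectors $Ty_{s,t}$. Every element of the resulting space $V$ is $Tf$ for some $f\in C$, so $Te^*\notin V$. Let $\lambda\neq0$ be the component of $Te^*$ orthogonal to $V$, and put $x:=|\lambda|^{-2}\sum_{i<m}\lambda_ix_i$. Then $e^*(x)=1$ and $y_{s,t}(x)=0$ for all $s,t$.

Fix $n_0$ with $2^{n_0}>4\|x\|$. If $n\geq n_0$ fires with sign $s$, then
\begin{equation}\label{sign}
s\,e^*_{n,0}(x)\leq-2^{-n}+2\cdot4^{-n}\|x\|<-2^{-n-1}.
\end{equation}
Compute rationals $\xi_n$ within $2^{-n-1}$ of $e^*_{n,0}(x)$. By \eqref{sign}, the set
\[
\{n\geq n_0:\xi_n<0\}\cup\{n<n_0:(\exists t)(g_{+1}(t)=n)\}
\]
contains the range of $g_{+1}$ and avoids that of $g_{-1}$. Its second part exists by bounded $\Sigma^0_1$-comprehension. This contradicts the choice of $g_{\pm1}$.
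\end{proof}

The same proof works for $c_0$ and for $\ell_p$ with $1\leq p<\infty$, since it only uses that the unit vectors and their coordinate functionals have norm one.

\begin{rem}[The nonstandard reading]
Suppose that the data in the proof are standard and that a standard $n$ fires at a nonstandard $t$, so that Transfer fails for a $\Pi^0_1$-formula. The conditions on $L_n$ listed at standard stages are then the same for both signs. The two codes are therefore infinitely close, while \eqref{sign} recovers the sign from an approximation to $x$ of standard precision. This is the configuration exploited in \cite{Sanders}. The new point is that it is produced by the failure of the axiom to be derived.
\end{rem}

\subsection{Separation on a ball}\label{ball}
We now work in $\WKL_0$. All we use about $C$ is that it is convex and that `$f\in C_r$' is a $\Pi^0_1$-formula respecting equality. These properties survive positive rational scaling. They also survive translation by $f_0\in B_n$, since $f\in(C-f_0)_r$ if and only if $f\in B_r$ and $f+f_0\in C_{r+n}$.

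For $a\in A$ and rationals $r>0$ and $q$, define
\[
S(r,a,q)\ :\equiv\ (\forall f\in C_r)\big(f(a)>q\big).
\]
This formula is $\Sigma^0_1$ by Lemma~\ref{compact}. We first prove a minimax lemma. The usual proof takes an exact minimiser, which need not be available in $\WKL_0$, but an approximate one is enough.

\begin{lem}[$\WKL_0$]\label{minimax}
Let $a\in A$ and let $q$ and $s,\delta>0$ be rational. Suppose that for every $f\in C_s$ there is $b\in A$ with $\|b-a\|<\delta$ and $f(b)>q$. Then there is $b\in A$ with $\|b-a\|<\delta$ and $S(s,b,q)$.
\end{lem}
\begin{proof}
If $C_s$ is empty, take $b=a$. Otherwise, Lemma~\ref{compact} and bounded $\Sigma^0_1$-comprehension give a rational $\varepsilon>0$ and $b_0,\dots,b_{m-1}\in A$ with $\|b_i-a\|<\delta$, such that every $f\in C_s$ has $f(b_i)>q+\varepsilon$ for some $i<m$. Writing $u^+$ for $\max(u,0)$, put
\[
u_i(f):=f(b_i)-q\quad\text{and}\quad Q(f):=\sum_{i<m}\big(u_i(f)^+\big)^2.
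\]
Then $Q>\varepsilon^2$ on $C_s$. Let the rational $K\geq\varepsilon^2$ bound $\sum_i(u_i(f)-u_i(h))^2$ for $f,h\in B_s$. Put $\theta:=\varepsilon^2/(2K)$ and $\eta:=\theta\varepsilon^2/2$.

The formula $(\exists h\in C_s)(Q(h)\leq j\eta)$ is $\Pi^0_1$ by Lemma~\ref{compact}. It is false for $j=0$ and true for large $j$. Take the least $j$ for which it holds, and a witness $h$. Then $Q(f)>Q(h)-\eta$ for all $f\in C_s$. Put $\lambda_i:=u_i(h)^+$, so that $\sum_i\lambda_iu_i(h)=Q(h)$.

Let $f\in C_s$. By convexity, $h+\theta(f-h)\in C_s$. The inequality $((u+v)^+)^2\leq(u^++v)^2$ now gives
\[
-\eta<Q\big(h+\theta(f-h)\big)-Q(h)\leq2\theta\Big(\sum_{i<m}\lambda_iu_i(f)-Q(h)\Big)+\theta^2K.
\]
It follows that
\[
\sum_{i<m}\lambda_iu_i(f)>\varepsilon^2-\frac{\eta}{2\theta}-\frac{\theta K}{2}=\frac{\varepsilon^2}{2}.
\]
The $u_i$ are bounded on $B_s$, so there are positive rationals $\mu_i$ close to $\lambda_i$ with $\sum_i\mu_iu_i>0$ on $C_s$. The convex combination $b:=\sum_i\mu_ib_i/\sum_i\mu_i$ is as required.
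\end{proof}

The next lemma offers two ways to separate on a large ball. If $C$ is far from the origin, a short vector works. If $C$ has a point near the origin, a small correction of a previous vector works.

\begin{lem}[$\WKL_0$]\label{step}
Let $q$ and $r,s,M>0$ be rational.
\begin{enumerate}
\item If $C_r=\emptyset$, there is $b\in A$ with $\|b\|<1/r$ and $S(s,b,1)$.\label{restart}
\item If $S(r,a,q)$ and some $g\in C_{r/2}$ has $g(a)-q\leq M$, there is $b\in A$ with $\|b-a\|<4M/r$ and $S(s,b,q)$.\label{continue}
\end{enumerate}
\end{lem}
\begin{proof}
For $f\in X^*$ and rationals $N,\delta>0$, we have
\begin{equation}\label{norming}
f\notin B_N\ \to\ (\exists d\in A)\big(\|d\|<\delta\wedge f(d)>N\delta\big).
\end{equation}
Indeed, take $d_0\in A$ and a rational $c$ with $\|d_0\|<c<f(d_0)/N$, and put $d:=\delta d_0/c$. Item \eqref{restart} follows from \eqref{norming} with $N=r$ and $\delta=1/r$, and Lemma~\ref{minimax} with $a=0$.

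For item \eqref{continue}, put $\delta:=4M/r$. We verify the hypothesis of Lemma~\ref{minimax} for a given $f\in C_s$. If $f\in B_r$, take $b=a$. Otherwise, the least number principle gives $N=2^jr$ with $f\in B_{2N}\setminus B_N$. Put $\theta:=r/(4N)$. Then $(1-\theta)g+\theta f\in C_r$, and therefore
\[
0<(1-\theta)(g(a)-q)+\theta(f(a)-q)\leq M+\theta(f(a)-q).
\]
Thus $f(a)>q-M/\theta=q-N\delta$. With $d$ as in \eqref{norming}, we obtain $f(a+d)>q$.
\end{proof}

\subsection{Separation on the whole dual}\label{whole}
We cannot decide which item of Lemma~\ref{step} applies. However, both conclusions are $\Sigma^0_1$, so we can search for either of them. The set $W$ in the next lemma records the stages at which the construction starts afresh.

\begin{lem}[$\WKL_0$]\label{runs}
For every instance $(X,C,n,f_0)$ of $\KS$, there are a number $j$, a set $W\subseteq\N$, and points $x_t\in X$ for $t\in W$, such that $\|x_t\|\leq2^{1-t}$ and the following holds. If $C\neq\emptyset$, then $W$ has a greatest element $t$, and
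\[
(\forall f\in C)\big((f-f_0)(2^jx_t)\geq1\big).
\]
For a sequence of instances, these objects exist as a sequence.
\end{lem}
\begin{proof}
First of all, every element of $(C-f_0)_1$ is nonzero, and so lies outside some $B_{2^{-j}}$. By Lemma~\ref{compact}, a $\Sigma^0_1$-search finds $j$ with $(C-f_0)_{2^{-j}}=\emptyset$. Replace $C$ by $2^j(C-f_0)$. Now $C_1=\emptyset$, and we must arrange that $f(x_{\max W})\geq1$ on $C$.

\medskip

Secondly, put $r_i:=2^{2i+5}$. We construct $a_i\in A$ and $W\ni0$ such that
\begin{gather}
S(r_i,a_i,1)\quad\text{and}\quad\|a_i\|<2-2^{-i},\label{inv}\\
\|a_i\|<2^{-i}\ \text{ if }i\in W,\qquad\|a_i-a_{i-1}\|<2^{-i}\ \text{ if }i\notin W.\label{moves}
\end{gather}
Lemma~\ref{step}\eqref{restart} provides $a_0$. Given $a_i$, search for $b\in A$, a witness to $S(r_{i+1},b,1)$, and a witness to one of
\[
\|b\|<2^{-i-1}\qquad\text{or}\qquad\|b-a_i\|<2^{-i-1}.
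\]
Put $a_{i+1}:=b$, and put $i+1$ into $W$ exactly if the witness found is for the first inequality. Either inequality preserves the $\Sigma^0_1$-invariant \eqref{inv}.

This search succeeds. If $C_{2^{i+1}}=\emptyset$, use Lemma~\ref{step}\eqref{restart}. Otherwise, take $g\in C_{2^{i+1}}\subseteq C_{r_i/2}$. Then $g(a_i)-1\leq 2^{i+2}$ and $4\cdot2^{i+2}/r_i=2^{-i-1}$, so Lemma~\ref{step}\eqref{continue} applies.

\medskip

Thirdly, for $t\in W$, follow $a_t,a_{t+1},\dots$ and repeat the last term forever if the next index is in $W$. By \eqref{moves}, the result is a fast Cauchy sequence, defining a point $x_t$ with $\|x_t\|\leq2^{1-t}$.

Suppose that $g\in C_N$ with $N\geq1$. If $i\in W$ and $2^i\geq N$, then $1<g(a_i)\leq N2^{-i}\leq1$, which is absurd. Hence
\begin{equation}\label{bound}
(\forall i\in W)(2^i<N),
\end{equation}
and $W$ has a greatest element $t$. For this $t$ we have $x_t=\lim_ia_i$. Every $f\in C$ satisfies $f(a_i)>1$ for all large $i$ by \eqref{inv}, so $f(x_t)\geq1$.

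The construction consists of $\Sigma^0_1$-searches that are uniform in the instance, which proves the final claim.
\end{proof}

We can now complete the proof of Theorem~\ref{mainthm}.
\begin{thm}\label{upper}
The system $\WKL_0$ proves items \eqref{i2} and \eqref{i3} of Theorem~\ref{mainthm}.
\end{thm}
\begin{proof}
Both items are trivial for $C=\emptyset$, where we use the condition $f(0)\geq1$ for item \eqref{i2}. For $C\neq\emptyset$, item \eqref{i3} is part of Lemma~\ref{runs}.

For item \eqref{i2}, translate so that $0\in C$. Enumerate the pairs $(r,a)$ such that $r\geq1$ is an integer and $S(r,a,-1)$. For each pair, apply Lemma~\ref{step}\eqref{continue} repeatedly, with $g=0$, $M=1$, and radii $r,2r,4r,\dots$. The $i$-th correction has norm below $4/(2^ir)$. We thus obtain a sequence of points $x_{r,a}$ with
\[
\|x_{r,a}-a\|\leq8/r\quad\text{and}\quad(\forall f\in C)\big(f(x_{r,a})\geq-1\big).
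\]
It remains to show that every $f_0\in B_n\setminus C$ violates one of the latter inequalities.

Let $x$ be as in item \eqref{i3}. Since $0\in C$, we have $f_0(x)\leq-1$. Put $y:=x/|f_0(x)+\frac12|$. For some rational $\eta\in(0,1)$, we have $f_0(y)\leq-1-\eta$, and $f(y)\geq-1+\eta$ for all $f\in C$. Choose an integer $r>9n/\eta$ and $a\in A$ with $\|a-y\|<\eta/r$. Then $S(r,a,-1)$ holds, and
\[
f_0(x_{r,a})\leq-1-\eta+9n/r<-1.\qedhere
\]
\end{proof}

\begin{rem}[Sets with a known point]\label{pointed}
By \eqref{bound}, a bound on the norm of one element of $C$ lets us compute $\max W$. For subspaces, the separating vector is therefore computable from the instance, given $\WKL$. This explains why the discontinuity in Theorem~\ref{lower} had to be built from a failure of $\WKL$.
\end{rem}

\section{Uniform and sequential versions}\label{beyond}
In this section, we study what happens when no point of $C$ is known. The step from $W$ to $\max W$ is then discontinuous, and we show that this discontinuity belongs to the theorem itself. We consider the following two statements, where a solution always comes with its length.
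\begin{itemize}
\item[$\UKS$:] There is a functional $\Phi^{1\to1}$ that maps every instance of $\KS$ to a solution.
\item[$\KSs$:] Every sequence of instances of $\KS$ has a sequence of solutions.
\end{itemize}

\subsection{Receding hyperplanes}
Let $(e_t)_{t\in\N}$ be the unit vectors of $\ell_2$. For $W\subseteq\N$, define
\[
C[W]:=\begin{cases}
\{f\in\ell_2^*:f(e_t)=t+1\}&\text{if $W$ has a greatest element $t$},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
A code for $C[W]\cap B_n$ can be computed from $W$ as follows. If $W$ has no element below $n$, remove everything. Otherwise, impose $f(e_t)=t+1$ for the greatest $t<n$ in $W$, and remove everything as soon as an element $\geq n$ of $W$ is found. This is correct because the hyperplane $f(e_t)=t+1$ misses $B_n$ for $n\leq t$. We regard $C[W]$ as an instance of $\KS$ with $f_0=0$.

Say that a finite sequence $F$ in $\ell_2$ \emph{sees} $t$ if some rational linear combination $y$ of $F$ has $\|e_t-y\|<\frac12$. This is a $\Sigma^0_1$-condition.

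\begin{lem}[$\RCA_0$]\label{sees}
A sequence $F$ of length $m$ sees at most $2m$ numbers. If $F$ is a solution to $C[W]$ and $t=\max W$, then $e_t$ is in the span of $F$, so that $F$ sees $t$.
\end{lem}
\begin{proof}
Let $P$ be the projection onto the span of $F$, given by Lemma~\ref{projection}. Bessel's inequality, applied to an orthonormal basis of this span, bounds every finite sum $\sum_t\|Pe_t\|^2$ by $m$. If $F$ sees $t$, then $\|Pe_t\|^2>\frac34$, which gives the first claim.

For the second claim, suppose that $z:=e_t-Pe_t\neq0$. The functional $(t+1)\|z\|^{-2}\langle z,\cdot\rangle$ belongs to $C[W]$ and vanishes on $F$, contradicting \eqref{solution}.
\end{proof}

\subsection{The uniform version}
Recall that $(\exists^2)$ asserts the existence of a functional deciding whether a given $g:\N\to\N$ has a zero. In the next proof, the point of discontinuity depends on $\Phi$, so we must locate it before applying Grilliot's trick.

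\begin{thm}\label{uniform}
The system $\RCA_0^\omega$ proves $\UKS\leftrightarrow(\exists^2)$.
\end{thm}
\begin{proof}
Assume $(\exists^2)$. Then $\WKL$ holds and Feferman's search operator $\mu$ exists (\cite[\S3]{Kohlenbach}). The latter performs the searches in Lemma~\ref{runs} and finds $t=\max W$ if there is one. Output $\langle2^{j+1}x_t\rangle$ in that case, and $\langle0\rangle$ otherwise.

\medskip

Conversely, let $\Phi$ be as in $\UKS$. Write $F(W)$ for the solution it assigns to $C[W]$, and $m(W)$ for the length of $F(W)$. Consider the following $\Sigma^0_1$-property of $d\in\N$:
\begin{quote}
there are a finite set $V$ and distinct numbers $t_1,\dots,t_l$ seen by $F(V)$ such that $2m(V)\leq l+d$.
\end{quote}
It holds for $d=2m(\emptyset)$. Take the least such $d$, with corresponding $V$ and $t_1,\dots,t_l$. Fix numbers $w_i$ witnessing that $F(V)$ sees $t_i$. Define $Y(W):=0$ if $m(W)=m(V)$ and each $w_i$ witnesses that $F(W)$ sees $t_i$, and $Y(W):=1$ otherwise. This case distinction is quantifier-free in $\Phi$, and $Y(V)=0$.

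Let $N$ exceed all $t_i$ and all elements of $V$. We claim that $Y(V\cup\{t\})=1$ for all $t\geq N$. If not, $F(V\cup\{t\})$ has length $m(V)$ and sees $t_1,\dots,t_l$. By Lemma~\ref{sees}, it also sees $t$, and $l+1\leq2m(V)\leq l+d$. Hence $d\geq1$ and $d-1$ has the above property, a contradiction.

Finally, for $g:\N\to\N$ put $W_g:=V\cup\{N+n:n\text{ is the least zero of }g\}$, a set primitive recursive in $g$. By extensionality, $Y(W_g)=1$ if and only if $g$ has a zero. Thus $(\exists^2)$ holds.
\end{proof}

\subsection{The sequential version}
By Lemma~\ref{sees}, a solution need not reveal $\max W$, but it does provide a bounded number of candidates. This leads to the following principle, a variant of relativised jump traceability (see \cite{superhigh}).

\begin{defi}[$\TR$]
For every sequence $(W_k)$ of subsets of $\N$, there are a sequence $(T_k)$ of subsets of $\N$ and $m:\N\to\N$ such that, for all $k$, the set $T_k$ has at most $m(k)$ elements and contains $\max W_k$ if the latter exists.
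\end{defi}

\begin{rem}[Enumerable traces suffice]\label{race}
Suppose that the $T_k$ are only uniformly $\Sigma^0_1$. For $t\in W_k$, search simultaneously for a witness to $t\in T_k$ and for a larger element of $W_k$. One of these searches succeeds, and we keep $t$ if the former succeeds first. In $\RCA_0$, this yields sets as in $\TR$.
\end{rem}

\begin{thm}\label{sequential}
The system $\RCA_0$ proves $\KSs\leftrightarrow[\WKL\wedge\TR]$.
\end{thm}
\begin{proof}
Assume $\KSs$. Then $\WKL$ holds by Theorem~\ref{lower}. Given $(W_k)$, let $(F_k)$ be a sequence of solutions to the instances $C[W_k]$. By Lemma~\ref{sees} and Remark~\ref{race}, the numbers seen by $F_k$ provide the required trace.

\medskip

Conversely, assume $\WKL$ and $\TR$. For a given sequence of instances, Lemma~\ref{runs} yields $j_k$, $W_k$, and points $x_{k,t}$ for $t\in W_k$. Let $(T_k)$ and $m$ be as in $\TR$. For $1\leq l\leq m(k)$, put
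\[
y_{k,l}:=\begin{cases}
x_{k,t}&\text{if $t$ is the $l$-th element of $T_k\cap W_k$},\\
0&\text{if there is no such element.}
\end{cases}
\]
This sequence of points exists. Indeed, restricting the search to $t\leq i+1$ gives approximations that change by at most $2^{-i-1}$ after stage $i$, because $\|x_{k,t}\|\leq2^{1-t}$. Let $F_k$ list the points $2^{j_k+1}y_{k,l}$. If the $k$-th set is empty, $F_k$ is trivially a solution. Otherwise, some $y_{k,l}$ equals $x_{k,\max W_k}$, and $F_k$ is a solution by Lemma~\ref{runs}.
\end{proof}

To place this theorem among the usual systems, we need cone avoidance for $\TR$. Related results for almost everywhere domination are in \cite{CGM}. We give a direct proof, in ordinary mathematics.

\begin{lem}\label{cone}
Let $D\not\leq_TY$ and let $(W_k)$ be computable in $Y$. There is $E\subseteq\N$ such that $Y\oplus E$ computes a solution to $\TR$ for $(W_k)$, and $D\not\leq_TY\oplus E$.
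\end{lem}
\begin{proof}
The $k$-th \emph{column} consists of the numbers $\langle k,t,s\rangle$. A set or binary string \emph{lists $t$ in column $k$} if it contains some $\langle k,t,s\rangle$. By Remark~\ref{race}, we obtain a solution if $E$ has at most $k+1$ entries in column $k$ and lists $\max W_k$ there whenever this exists.

A string or set \emph{obeys} $(\sigma,n,i)$ if it extends $\sigma$, has no further entries in the columns $k<n$, and has at most $k+1-i$ entries in each column $k\geq n$. The triple is a \emph{condition} if $i<n$, the columns $k\geq n$ of $\sigma$ are empty, and its columns $k<n$ meet the requirement from the previous paragraph. Start with a condition with $n=1$ and $i=0$.

Let $(\sigma,n,i)$ be a condition and let the string $\tau$ obey $(\sigma,n,i+1)$. Choose $n'>n$ beyond all columns used by $\tau$. Properly extend $\tau$ to $\sigma'$, adding one entry listing $\max W_k$ for each $k\in[n,n')$ for which it exists, and no other entries. Counting entries gives the following.
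\begin{enumerate}
\item[(a)] $(\sigma',n',i)$ is a condition, and whatever obeys it obeys $(\sigma,n,i)$.
\item[(b)] If $\tau=\sigma$, then $(\sigma',n',i+1)$ is a condition, and whatever obeys it obeys $(\sigma,n,i+1)$, and hence $(\sigma,n,i)$. Here we use $k-i\geq1$ for $k\geq n$.
\end{enumerate}

At stage $e$, ask whether there are $x$ and a string $\tau$ obeying $(\sigma,n,i+1)$ such that $\{e\}^{Y\oplus\tau}(x)$ converges to a value other than $D(x)$. If so, apply (a) to this $\tau$. If not, apply (b). The union $E$ of the resulting strings obeys all chosen conditions, so its columns are as required.

Suppose that $\{e\}^{Y\oplus E}=D$. Then (b) was applied at stage $e$, so $E$ obeys the triple $(\sigma,n,i+1)$ from that stage. Given $x$, search for $\tau$ obeying this triple such that $\{e\}^{Y\oplus\tau}(x)$ converges. The search succeeds, and the value found is $D(x)$. Thus $D\leq_TY$, a contradiction.
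\end{proof}

\begin{thm}\label{between}
The system $\RCA_0+\KSs$ lies strictly between $\WKL_0$ and $\ACA_0$. Both separations are witnessed by $\omega$-models.
\end{thm}
\begin{proof}
Clearly $\ACA_0$ proves $\TR$, so the implications follow from Theorem~\ref{sequential}. We use two basis theorems of Jockusch and Soare (\cite{JS}). An infinite $Y$-computable binary tree has a path $P$ such that every $(Y\oplus P)$-computable function is bounded by a $Y$-computable one. If $D\not\leq_TY$, it also has a path $P$ with $D\not\leq_TY\oplus P$.

\medskip

First of all, alternating the second basis theorem with Lemma~\ref{cone} produces a countable Turing ideal that satisfies $\WKL$ and $\TR$ and omits the halting problem. This is an $\omega$-model of $\KSs$ in which $\ACA_0$ fails.

\medskip

Secondly, iterating the first basis theorem gives an $\omega$-model of $\WKL_0$ in which every function is bounded by a computable one. Define $W_e=\{t_0<t_1<\cdots\}$ as follows. Put $t_0:=0$. If $\{e\}(e,t_i)$ halts after exactly $s$ steps with value $v$, put $t_{i+1}:=t_i+s+v+1$. If it diverges, the list ends at $t_i$. The sequence $(W_e)$ is computable.

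Suppose that the model contains $(T_e)$ as in $\TR$ for this sequence. Let $h(e,t)$ be the next element of $W_e$ after $t$ if $t\in W_e\setminus T_e$, and $0$ otherwise. Then $h$ is total and in the model, so it is bounded by some total computable $\{e\}$. For this $e$, the set $W_e$ is infinite and $t_{i+1}>h(e,t_i)$ for all $i$. Hence $W_e\subseteq T_e$, although $T_e$ is finite. Thus $\TR$ fails in the model, and so does $\KSs$.
\end{proof}

Finally, it is essential in Theorem~\ref{between} that a solution may consist of several vectors. If we ask for one vector per set, the bound of Humphreys and Simpson is attained.

\begin{cor}
Over $\RCA_0$, item \eqref{i3} of Theorem~\ref{mainthm} for sequences of instances is equivalent to $\ACA_0$.
\end{cor}
\begin{proof}
In $\ACA_0$, we can find those $\max W_k$ that exist and apply Lemma~\ref{runs}. Conversely, let $g:\N\to\N$ be injective and put $W_k:=\{0\}\cup\{t+1:g(t)=k\}$. Let $(x_k)$ satisfy $f(x_k)\geq1$ on $C[W_k]$. By Lemma~\ref{sees}, $x_k$ is a multiple of $e_{\max W_k}$. Hence $\langle x_k,e_0\rangle=0$ if $k$ is in the range of $g$, and $\langle x_k,e_0\rangle\geq1$ otherwise. The range of $g$ therefore exists, which gives $\ACA_0$ by \cite[III.1.3]{SOSOA}.
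\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} D.~K. Brown and S.~G. Simpson, \emph{Which set existence axioms are needed to prove the separable Hahn--Banach theorem?}, Ann. Pure Appl. Logic \textbf{31} (1986), 123--144.

\bibitem{CGM} P.~Cholak, N.~Greenberg, and J.~S. Miller, \emph{Uniform almost everywhere domination}, J. Symbolic Logic \textbf{71} (2006), 1057--1072.

\bibitem{Grilliot} T.~J. Grilliot, \emph{On effectively discontinuous type-2 objects}, J. Symbolic Logic \textbf{36} (1971), 245--248.

\bibitem{HS} A.~J. Humphreys and S.~G. Simpson, \emph{Separable Banach space theory needs strong set existence axioms}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4231--4255.

\bibitem{HS2} A.~J. Humphreys and S.~G. Simpson, \emph{Separation and weak K\"onig's lemma}, J. Symbolic Logic \textbf{64} (1999), 268--278.

\bibitem{JS} C.~G. Jockusch and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

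\bibitem{Kohlenbach} U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse Mathematics 2001, Lect. Notes Log., vol.~21, ASL, 2005, pp.~281--295.

\bibitem{KS} M.~Krein and V.~\v{S}mulian, \emph{On regularly convex sets in the space conjugate to a Banach space}, Ann. of Math. \textbf{41} (1940), 556--583.

\bibitem{MNS} G.~Metakides, A.~Nerode, and R.~A. Shore, \emph{Recursive limits on the Hahn--Banach theorem}, Contemp. Math. \textbf{39} (1985), 85--91.

\bibitem{Sanders} S.~Sanders, \emph{Grilliot's trick in Nonstandard Analysis}, Log. Methods Comput. Sci. \textbf{13} (2017), no.~4:23, 1--21.

\bibitem{problems} S.~G. Simpson, \emph{Open problems in Reverse Mathematics}, 1999, section `Banach Space Theory', \url{https://sgslogic.net/t20/talks/cta/problems/node3.html}.

\bibitem{superhigh} S.~G. Simpson, \emph{Almost everywhere domination and superhighness}, Math. Log. Q. \textbf{53} (2007), 462--482.

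\bibitem{SOSOA} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\end{thebibliography}

\end{document}
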